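# Classifying semi-free Hamiltonian six-manifolds without rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a closed simply connected six-manifold with a semi-free Hamiltonian circle action whose fixed components are points and surfaces. We prove that it is determined up to equivariant symplectomorphism by its integral equivariant cohomology, together with the equivariant symplectic class and first Chern class. No rigidity of the reduced spaces is assumed, and the genera, self-intersections and levels of the fixed surfaces are unrestricted. The proof shows that the fixed surfaces have degree at most two with respect to a ruling of least area, and proves the necessary uniqueness theorems for such surfaces.

## 1. Introduction.

Let $(M,\omega)$ be a closed connected symplectic six-manifold on which the circle acts with Hamiltonian $H$, normalized so that $H(M)=[0,T]$. The action is **semi-free** if it is free away from its fixed points. An **isomorphism** is an equivariant symplectomorphism preserving $H$. We write $X_t=H^{-1}(t)/S^1$ for the reduced space, $\omega_t$ for its symplectic form, $a_t=[\omega_t]$, and $K_t$ for its canonical class.

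Karshon [Ka] classified Hamiltonian circle actions in dimension four. González [Go] set out to classify the semi-free ones in dimension six by extending an isomorphism from one level to the next. He assumed that the reduced spaces are *rigid*, which requires that their smoothly trivial symplectomorphisms be symplectically trivial. This fails for many rational surfaces [Se, LLW]. In this paper we remove the assumption and give a complete invariant for simply connected manifolds whose fixed components are points and surfaces.

A non-extremal fixed component is a surface or a point of index 2 or 4. At a non-extremal critical value $c$, the space $X_c$ is a smooth manifold. The space $X_{c-\varepsilon}$ is its blow-up at the points of index 4, and $X_{c+\varepsilon}$ is its blow-up at the points of index 2 [GS, Go]. Let $D_c^\pm\subset X_{c\pm\varepsilon}$ be the disjoint union of these exceptional spheres and the copies of the fixed surfaces at level $c$.

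**Definition 1.1.** Two such manifolds $M,M'$ have the same **homological fixed point data** if there exist:

- a bijection of their fixed components preserving level, dimension and index;
- isometries $\theta_t:H^2(X_t;\mathbb Z)\to H^2(X'_t;\mathbb Z)$, for $0<t<T$, which are constant on intervals of regular values, commute with pullback by the blow-down maps, and preserve $a_t$, $K_t$ and the class of each component of $D_c^\pm$.

**Theorem 1.2.** *Let $M,M'$ be closed simply connected semi-free Hamiltonian six-manifolds whose fixed components have dimension at most two. The following are equivalent.*

*(a) $M$ and $M'$ are isomorphic.*

*(b) There is an isomorphism of graded $H^*(BS^1)$-algebras $H^*_{S^1}(M;\mathbb Z)\cong H^*_{S^1}(M';\mathbb Z)$ preserving the equivariant symplectic class and the equivariant first Chern class.*

*(c) $M$ and $M'$ have the same homological fixed point data.*

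Actions with fixed points and fixed surfaces were studied by Hui Li [Li1], and the monotone semi-free ones were classified by Cho [Ch]. The closest earlier work is that of Kessler and Wardenski. In [KW1] they show that the data of [Go] do not suffice, even under rigidity, because identifications at different levels can be incompatible. They prove a corrected theorem assuming rigidity and assuming that all interior fixed surfaces lie on one level. In [KW2] they take equivariant cohomology as the input, again with restrictions on the interior fixed surfaces.

Here is a family outside these results. Blow up a Hirzebruch surface at $k$ points of a section fixed by the fibre rotation, each with half the size of a fibre. Let the circle act diagonally on the product of this surface $X$ with a large sphere. There are interior fixed spheres on two levels. The middle reduced spaces are copies of $X$, whose symplectic Torelli group is infinite for $k\ge4$ [LLW].

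The proof has three parts. The first shows that rigidity is never needed when the reduced spaces are rational.

**Theorem 1.3.** *Let $M,M'$ be closed semi-free Hamiltonian six-manifolds with rational reduced spaces. Let $t_0$ be a regular value of both, and let $\varphi:X_{t_0}\to X'_{t_0}$ be a symplectomorphism preserving the Euler classes of the level sets.*

*(a) If $[t_0,t_1]$ consists of regular values of both, then $\varphi$ is induced by an isomorphism over $[t_0,t_1]$.*

*(b) Let $t_0$ be sufficiently close to a common non-extremal critical value $c>t_0$. Fix a bijection of the fixed components at level $c$ preserving dimension and index. Suppose that $\varphi$ matches the components of $D_c^-$ and $D_c'^-$ accordingly. Then an isomorphism over some $[t_0,c+\delta]$ induces this bijection and a map Hamiltonian isotopic to $\varphi$.*

The meaning of "sufficiently close" does not depend on $\varphi$.

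The second part is four-dimensional. The **degree** of a surface in a rational surface is its intersection number with a shortest ruling (§2.1), or with a line in the case of $\mathbb CP^2$.

**Theorem 1.4.** *Let $(X,\omega)$ be a rational surface with $c_1\cdot[\omega]>0$. Let $\Sigma,\Sigma'$ be ordered unions of disjoint connected symplectic surfaces, with corresponding components homologous. If their degree is at most one, they are Hamiltonian isotopic. If it is two, a symplectomorphism acting trivially on homology takes $\Sigma$ to $\Sigma'$.*

The third part (Proposition 5.1) shows that the hypotheses of Theorem 1.4 hold automatically at every level, and that degree two occurs on at most one level. If there is such a level, we start the isomorphism there.

Allowing four-dimensional fixed components in Theorem 1.2 would amount to solving at least the symplectic isotopy problem for plane curves of every degree. Indeed, every such curve $\Sigma$ occurs as a fixed surface in the blow-up of $\mathbb CP^2\times S^2$ along $\Sigma\times\{\text{pole}\}$. We do not treat that case or the non-simply-connected case.

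## 2. General setting.

### 2.1. Rational surfaces.

Let $X$ be a symplectic rational surface with canonical class $K=-c_1$. We identify $H^2$ with $H_2$. Let $\mathcal P$ be the component of $\{a^2>0\}$ containing the symplectic class.

An almost complex structure is **tame** if some symplectic form tames it. We only consider forms and structures in one deformation class. Let $\mathcal A_a$ be the open set of structures tamed by a form in the class $a$. Taming is a convex condition on the form, so a family in $\mathcal A_a$ admits a smooth family of taming forms in the class $a$.

A **curve** is an irreducible closed $J$-holomorphic curve. A class is **effective** if it is a possibly empty sum of curves. Put $p(A)=1+\frac12(A^2+K\cdot A)$, so that
$$p(A+B)=p(A)+p(B)+A\cdot B-1.$$
A curve has $p\ge0$, with equality exactly for embedded spheres. The class $A$ of a smoothly embedded sphere is **exceptional** if $A^2=K\cdot A=-1$. It is a **ruling** if $A^2=0$ and $K\cdot A=-2$.

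We use the following known results.

**(F1)** [Ta, LiLiu, Mc2] The invariant $\mathrm{Gr}(A)$ is unchanged by deformation. If it is nonzero, then $A^2\ge K\cdot A$ and $A$ is effective for every tame $J$. If $A^2\ge K\cdot A$, then $\mathrm{Gr}(A)$ or $\mathrm{Gr}(K-A)$ is nonzero. Exceptional classes and rulings have nonzero invariant, and they are embedded spheres for generic $J$.

Suppose that $A$ has positive area for some form and that $p(A)\ge1$. Applying (F1) to $-A$ gives $\mathrm{Gr}(K+A)\neq0$. Hence, for every ruling $F$ and every symplectic class $a$,
$$A\cdot F\ge2,\qquad a\cdot A\ge c_1\cdot a. \tag{1}$$

**(F2)** [MS] In a generic $m$-parameter family, a curve of genus $h$ meeting the region where $J$ is free to vary satisfies $2(c_1+h-1)+m\ge0$. By adjunction, if $m\le1$, such a curve of negative square is an exceptional sphere. If $m=2$, it may also be an embedded sphere of square $-2$ or an embedded torus of square $-1$.

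**(F3)** [LL, KK] If $X=\mathbb CP^2\#k\overline{\mathbb CP^2}$, every symplectic class has a **reduced basis** $L,E_1,\dots,E_k$. This is a standard basis with the $E_i$ exceptional, $c_1=3L-\sum E_i$, and
$$a=\ell L-\sum\delta_iE_i,\qquad \delta_1\ge\dots\ge\delta_k>0,\qquad \ell\ge\delta_1+\delta_2+\delta_3,$$
where missing $\delta_i$ are zero. For $k\ge3$, the rulings and the exceptional classes are the orbits of $L-E_1$ and $E_k$ under the group generated by reflections in $E_i-E_{i+1}$ and $L-E_1-E_2-E_3$.

We call $F=L-E_1$ a **shortest ruling**. In $S^2\times S^2$ this term means a factor of least area. Put $f(a)=a\cdot F$, and put $f(a)=\ell$ for $\mathbb CP^2$.

The classes $a,F,E_k$ pair nonnegatively with the roots in (F3). So $F$ has least area among rulings, and for $k\ge3$ the class $E_k$ has least area among exceptional classes. This remains true when some $\delta_i$ vanish. In particular, $f(a)$ is the least value of the pullback of $a$ on the rulings of any further blow-up.

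**(F4)** Let $k\ge2$. Let $e=E_k$ if $k\ge3$, and let $e$ be the smaller of $E_2$ and $F-E_2$ if $k=2$. Then $e$ is an exceptional class of least area, $e\cdot F=0$, and $a\cdot e\le f(a)/2$. If this inequality is strict, the exceptional classes of least area are pairwise orthogonal [KK, Theorem 3.12]. In all cases they are embedded spheres for every $J\in\mathcal A_a$ [Pi, Lemma 1.2].

**(F5)** [Gr, Mc1, AM] If $b_2=2$ and a ruling meets every curve nonnegatively, its curves are the fibres of a smooth sphere bundle, depending smoothly on $J$. If $b_2\le2$, the group of symplectomorphisms acting trivially on homology is connected. Symplectic lines in $\mathbb CP^2$ are unique up to Hamiltonian isotopy, and so are symplectic conics.

### 2.2. The tame cone.

**Theorem 2.1.** *Let $J$ be tame and $a\in\mathcal P$. If $a\cdot C>0$ for every curve $C$ with $C^2<0$, then $J\in\mathcal A_a$.*

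Criteria of this kind were proposed in [LZ]. Versions under genericity hypotheses follow from inflation [Mc2, MO]. We use Sullivan's duality [Su] and a decomposition of Siu type (compare [El]). The tame and compatible cones are also studied in the recent preprint [OAI], and we claim no priority for the criterion.

Fix a Hermitian metric. A **positive current** has the form $R(\alpha)=\int\alpha(\xi)\,d\mu$, where $\mu$ is a finite measure on the bundle of complex tangent lines, viewed as unit bivectors $\xi$. Let $\|R\|$ be the projection of $\mu$ to $X$.

**Lemma 2.2.** *Let $R$ be a closed positive current and $C$ a curve. Then $R=m[C]+R'$, where $m\ge0$, the current $R'$ is closed and positive with no mass on $C$, and $[R']\cdot C\ge0$.*

*Proof.* Identify a neighbourhood of the diagonal with part of $TX$ by $y=\exp_xv$. Take a Thom form built from the Levi-Civita connection and rescale it to have support in $|v|\le r$. It has the form
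$$\Theta_r=r^{-4}\rho(|v|/r)\,\mathrm{vol}(Dv)+O(r^{-2}),$$
where $\rho\ge0$ and $\rho>0$ on $[0,\frac12]$. Identifying tangent spaces by parallel transport, we have $Dv=dy-dx+O(r^2)$.

For unit simple bivectors, the splitting into self-dual and anti-self-dual parts gives
$$\mathrm{vol}(\xi\wedge\eta)=\tfrac12|\xi-\eta|^2-|\xi^+-\eta^+|^2.$$
The self-dual part of a complex line depends only on its base point. So $|\xi^+-\eta^+|=O(r)$ for complex lines at $x$ and $y$. Also, $C$ has area $O(r^2)$ in every ball of radius $r$. Evaluating $\Theta_r$ on $R\times[C]$ therefore gives
$$[R]\cdot C\ \ge\ b_1r^{-4}\iint_{d(x,y)\le r/2}|\xi-\eta|^2\ -\ b_2\,\|R\|(N_r), \tag{2}$$
where $N_r$ is the $r$-neighbourhood of $C$ and $b_1,b_2>0$ are constants. If $R$ has no mass on $C$, letting $r\to0$ gives $[R]\cdot C\ge0$.

It remains to show that $1_CR$ is a multiple of $[C]$. Near a smooth point of $C$, let $\vartheta$ be the angle between $\xi$ and the tangent plane at the nearest point of $C$. Integrating over $y$ in (2) gives, locally,
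$$\int_{N_r}\vartheta^2\,d\mu=O(r^2).$$
In particular $1_CR$ is tangent to $C$.

Let $\chi_r$ be a radial cutoff equal to $1$ on $N_{r/2}$ and supported in $N_r$. For a local test form $\alpha$, the Cauchy–Schwarz inequality gives
$$R(d\chi_r\wedge\alpha)=O\big(\|R\|(N_r\setminus C)^{1/2}\big)\longrightarrow0.$$
Hence $1_CR$ is closed along the connected smooth locus of $C$, and so is a constant multiple of $[C]$ there.

Finally, $R$ has no mass at the finitely many singular points. To see this, test it against bounded exact forms with shrinking supports which equal the Hermitian form at the point. ∎

*Proof of Theorem 2.1.* Suppose $J\notin\mathcal A_a$. Separate the closed forms in the class $a$ from the open convex cone of forms positive on complex lines. This gives a nonzero closed positive current $R$ with $a\cdot[R]\le0$. Since $J$ is tame, $[R]\ne0$.

There are countably many curves $C_i$ of negative square. By Lemma 2.2,
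$$R=\sum m_i[C_i]+R',$$
where $R'$ has no mass on any $C_i$. Applying the lemma to $R'$ shows that $[R']\cdot C\ge0$ for every curve $C$. By (F1), large multiples of any integral class in $\mathcal P$ are effective. Thus $[R']\in\overline{\mathcal P}$. It follows that $a\cdot[R]>0$, a contradiction. ∎

**Corollary 2.3.** *Let $a$ be a symplectic class. Consider paths of tame structures keeping holomorphic a union $\Sigma$ of embedded surfaces of positive $a$-area. A generic such path lies in $\mathcal A_a$. If the surfaces are disjoint, the path may also be prescribed on a tubular neighbourhood of $\Sigma$ and on finitely many small balls.*

*Proof.* By (F2), every curve of negative square is exceptional or is a component of $\Sigma$. ∎

### 2.3. Blowing up and down.

Let $Z$ be a union of embedded curves with normal crossings. Let $Z_0$ be a point or a union of components of $Z$. We can make $J$ integrable near $Z_0$ by a $C^0$-small homotopy that keeps $Z$ holomorphic. We call this **straightening**.

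To do it, take as a model $\mathbb C^2$ with its axes, or any holomorphic plumbing with the same pointed Riemann surfaces and normal degrees. Identify the model with a neighbourhood of $Z_0$ by a diffeomorphism that matches the curves and is complex linear along $Z_0$ up to an arbitrarily small error. Let $J'$ be the transported structure. The map $B=\frac12(1-J'J)$ conjugates $J$ to $J'$ and preserves their common complex lines. Now conjugate $J$ by $1+\rho(B-1)$, for a cutoff $\rho$. This also works in compact families, relative to the parameters where it has already been done.

**Lemma 2.4** (compare [MP]). *Let $J$ be the blow-up of $\bar J$ at a point near which $\bar J$ is integrable, with exceptional curve $e$. If $\bar J\in\mathcal A_{\bar a}$, then $J\in\mathcal A_{\bar a-\varepsilon e}$ for small $\varepsilon>0$. If $J\in\mathcal A_{\bar a-\delta e}$, then $\bar J\in\mathcal A_{\bar a}$.*

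*Proof.* For the first claim, pull back a taming form and add a small multiple of a curvature form of $\mathcal O(-e)$ that is positive along $e$.

For the second, let $\omega$ tame $J$. Choose a Hermitian norm $r$ on $\mathcal O(-1)$ and $\lambda>0$ so that the Kähler form $\omega_1=dd^c(\lambda\log r+r^2)$ has the same restriction to $e$ as $\omega$. Then $\omega_1-\omega=d\eta$ near $e$, with $\eta=O(r)$. For a cutoff with $r|d\rho|$ small, $\omega+d(\rho\eta)$ tames $J$ and equals $\omega_1$ near $e$. Replace the potential of $\omega_1$ by its regularized maximum with $|z|^2-N$, for $N$ large. The resulting form descends to the blow-down and tames $\bar J$. ∎

## 3. Extending isomorphisms.

In this section the reduced spaces are rational. Write $M_I=H^{-1}(I)$.

### 3.1. Basic notation.

By the Duistermaat–Heckman theorem, $\sigma=da_t/dt$ is constant on each interval of regular values. Up to sign it is the Euler class of the level set.

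Near a non-extremal fixed component $P$ at level $c$, the manifold is a neighbourhood of the zero section in a sum $N^-\oplus N^+\to P$ of Hermitian holomorphic bundles of constant curvature. With a suitable normalization of $d^c$,
$$\omega=\omega_P+dd^c(|x|^2+|y|^2),\qquad H=c-|x|^2+|y|^2. \tag{3}$$
Choose an invariant metric equal to the Kähler metric in these models. The gradient flow defines a map $q$ from the nearby levels to $X_c$. In the model it is $s=x\otimes y\in N^-\otimes N^+$, and we use $s$ to give $X_c$ its smooth structure. Then $q$ is smooth and induces the blow-down maps. The reduced form at level $c$ is $\omega_P+2dd^c|s|$ near $P$.

The limit class $a_c$ is a symplectic class on $X_c$ [GS, Mc3]. In the common blow-up of $X_{c\pm\varepsilon}$ we have [GS, Go]
$$\sigma_{c+\varepsilon}=\sigma_{c-\varepsilon}-[D_c^-]-\sum_pE_p, \tag{4}$$
where $p$ runs over the points of index 2 at level $c$.

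**Lemma 3.1.** *Let $\Phi,\Psi$ be isomorphisms over a regular interval $[t,t+\varepsilon)$ that induce symplectically isotopic maps on $X_t$. Then some isomorphism agrees with $\Phi$ near $t$ and with $\Psi$ near $t+\varepsilon$.*

*Proof.* We join the germ of $\Psi^{-1}\Phi$ at level $t$ to the identity. First lift the given isotopy. Next remove the remaining gauge transformation of the circle bundle, which is null-homotopic. Finally apply the uniqueness part of the equivariant coisotropic embedding theorem. Since $H^1(X_t)=0$, this isotopy of germs is generated by invariant Hamiltonians. Cut them off by a function of $H$. ∎

### 3.2. Regular slices.

The use of a single generic path in the next proof follows McDuff [Mc2].

*Proof of Theorem 1.3(a).* Lift $\varphi$ to the level sets and extend it by the normalized gradient flows. We obtain two forms $\omega^-=\omega$ and $\omega^+$ on $M_{[t_0,t_1]}$ with the same Hamiltonian. Their reductions $\omega_t^\pm$ are forms on $X=X_{t_0}$, and they agree at $t_0$.

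A smooth family $\eta_t$ of one-forms on $X$ defines a basic one-form $\eta$. The form $\omega+d\eta$ has Hamiltonian $H$ and reductions $\omega_t+d\eta_t$. It is nondegenerate exactly when these are. Integrating the basic form $\omega^+-\omega$ in $t$ gives $\omega^+=\omega+d\eta^+$ with $\eta^+_{t_0}=0$.

Put $\tau=(t-t_0)/(t_1-t_0)$. Choose a generic path $J_v$, $-1\le v\le1$, such that $\omega_t^\pm$ tames $J_{\pm\tau}$. By Corollary 2.3, $J_v\in\mathcal A_{a_t}$ for all $v$ and all $t$.

For $u\in[-1,1]$, let $\mathcal C_u$ be the set of families $\eta$ with $\eta_{t_0}=0$ such that $\omega_t+d\eta_t$ tames $J_{u\tau}$ for all $t$. This set is convex. It is nonempty by a partition of unity in $t$. Each of its elements lies in $\mathcal C_{u'}$ for $u'$ near $u$.

Since $0\in\mathcal C_{-1}$ and $\eta^+\in\mathcal C_1$, a partition of unity in $u$ gives a path of symplectic forms $\omega+d\eta^u$ from $\omega$ to $\omega^+$. Its Moser vector field is invariant, is tangent to the levels, and vanishes on the level $t_0$. ∎

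### 3.3. Germs at critical levels.

*Proof of Theorem 1.3(b).* Take $t_0$ so close to $c$ that the descending sets $\{y=0\}$ at level $t_0$ lie well inside the models (3). In $X_{t_0}$ these sets are the components of $D_c^-$, together with one point for each fixed point of index 2. After a Hamiltonian isotopy, $\varphi$ matches these points too.

*Step 1: matching the models.* We find an isomorphism $\chi$ of the models which induces $\varphi$ near the descending sets, after a Hamiltonian isotopy of $\varphi$. For isolated points take $\chi$ linear. The claim then follows from the symplectic neighbourhood theorem and the connectedness of $\mathrm{Sp}(4)$, $\mathrm{Symp}(S^2)$ and $\mathrm{Map}(S^2,S^1)$.

For a surface, a lift of $\varphi$ to the circle bundles determines a unitary map of $N^-$. The normal derivative of $\varphi$ then determines a unitary map of $N^+$ up to homotopy. Under these maps the two model forms differ by the differential of
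$$\big(|x|^2-(c-t_0)\big)\xi_-+|y|^2\xi_+,$$
where $\xi_\pm$ are closed one-forms on $P$. The forms on the segment between them have the same top power. Their Moser flow preserves $|x|$ and $|y|$ and fixes the descending set at level $t_0$. This gives $\chi$, and uniqueness of symplectic tubular neighbourhoods gives the isotopy.

Choose the metrics so that $\chi$ is an isometry. Lift $\varphi$ compatibly with $\chi$ and extend by the gradient flows. We obtain forms $\omega$ and $\omega^+=\omega+d\eta^+$ on $M_{[t_0,c+\delta]}$. Here $\eta^+_{t_0}=0$, and $\eta^+$ vanishes on $q^{-1}(V)$ for a tubular neighbourhood $V$ of the fixed set in $X_c$.

*Step 2: the convex sets.* Put $\tau=(t-t_0)/(c-t_0)$ for $t\le c$, and $\tau=1$ for $t\ge c$. Choose $J_v$ as before, equal to the model complex structure over $V$ and generic elsewhere. Each $J_v$ descends to $X_c$ and lifts to every nearby $X_t$. Corollary 2.3 gives $J_v\in\mathcal A_{a_t}$ for $t<c$.

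On $X_c$, the structure $J_v$ is tame by Lemma 2.4. Taking proper transforms shows that its curves of negative square are exceptional or are fixed surfaces. So $J_v\in\mathcal A_{a_c}$ by Theorem 2.1.

Define $\mathcal C_u$ as before, for families defined slightly beyond $c$, with three changes:

- near $c$, the forms $\eta_t$ are pulled back from $X_c$;
- at $t=c$, taming is required off the fixed set;
- $\omega_P+d\eta_c$ is positive on each fixed surface $P$.

Along the fixed set, $dH=0$ and $dq$ kills the normal directions. So these conditions make $\omega+d\eta$ symplectic everywhere. Convexity is clear. Openness in $u$ holds because $J_v$ is independent of $v$ over $V$. The earlier proof therefore applies once we find an admissible $\eta$ for $t$ near $c$.

*Step 3: the critical level.* Let $\tilde\omega$ be a smooth form on $X_c$ in the class $a_c$ taming $J_u$. We construct a function $g$, supported in $V$ and smooth off the fixed set, such that $g=2|s|+\mathrm{const}$ near each $P$ and $\tilde\omega+dd^cg$ tames $J_u$ off the fixed set.

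Take a convex function of $\log|s|$ which equals $2|s|+\mathrm{const}$ for tiny $|s|$ and then equals $\varepsilon\log|s|$. Cut it off near $\partial V$. The curvature and cutoff terms in $dd^cg$ are $O(\varepsilon)$, and the remaining term is semipositive. So $g$ has the required property for small $\varepsilon$.

The form $\omega_c-dd^cg$ extends smoothly to $X_c$ and represents $a_c$. Write $\tilde\omega=\omega_c-dd^cg+d\eta$. Near $P$,
$$\omega+dq^*\eta=q^*\tilde\omega+dd^c(|x|^2+|y|^2).$$
This form tames the model complex structure, so its reductions tame $J_u$ there. Away from $P$, its reduction at $c$ is $\tilde\omega+dd^cg$. By compactness its reductions tame $J_u$ for all $t$ near $c$. ∎

## 4. Surfaces of degree at most two.

Throughout this section, $X\neq\mathbb CP^2$ is rational, $a$ is a symplectic class with $c_1\cdot a>0$, and $F$ is a shortest ruling. Write $f=a\cdot F$. A curve is **vertical** if its degree $C\cdot F$ is zero.

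### 4.1. The shortest ruling.

For statements related to the next lemma, see [Zh, LLW].

**Lemma 4.1.** *For $J\in\mathcal A_a$, every curve has nonnegative degree.*

*Proof.* Suppose $C\cdot F<0$. By (1), $p(C)=0$. In $S^2\times S^2$ this forces $C=F-mF'$, where $m\ge1$ and $F'$ is the other factor. Then $a\cdot C\le0$, which is impossible.

Otherwise write $C=dL-\sum m_iE_i$. Then $m_1>d$ and
$$\sum m_i(m_i-1)=(d-1)(d-2).$$
It follows that $d\le0$ and $m_2\ge d-1$. Applying (1) to $C+E_i$ gives $m_i\le1$ for $i\ge2$.

Let $\bar C$ be the sum of $C$ and those $E_i$, $i\ge2$, with $m_i=1$. Then $p(\bar C)=0$. We have $\mathrm{Gr}(\bar C)=0$ because $\bar C\cdot F<0$, and $\mathrm{Gr}(K-\bar C)=0$ because that class has negative area. So (F1) gives $\bar C^2<K\cdot\bar C$, that is, $c_1\cdot\bar C\le0$.

Hence $C$ pairs nonpositively with
$$L,\qquad L-E_1,\qquad 2L-E_1-E_2,\qquad 3L-E_1-\dots-E_j\quad(j\ge3).$$
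A reduced class is a nonnegative combination of these classes. Thus $a\cdot C\le0$, a contradiction. ∎

**Lemma 4.2.** *Let $J\in\mathcal A_a$. Any collection of distinct curves of total degree at most one consists of embedded spheres with normal crossings, and its dual graph has no cycles. A vertical exceptional sphere $e$ meets at most two other members of the collection.*

*Proof.* By (1), an effective class of degree at most one has $p\le0$. A tangency, a triple point or a cycle would give a sum of curves with $p\ge1$. If $e$ met three curves $C_1,C_2,C_3$, then $p(C_1+C_2+C_3+2e)\ge1$. ∎

### 4.2. Degree at most one.

A **configuration** is an ordered collection as in Lemma 4.2. Consider a path $J_u$ in $\mathcal A_a$ whose ends carry configurations $\Sigma_0,\Sigma_1$, with corresponding components homologous. Call the path **liftable** if it is homotopic in $\mathcal A_a$, with fixed ends, to a path carrying a smooth family of configurations from $\Sigma_0$ to $\Sigma_1$. This property is unaffected by moving the ends within $\mathcal A_a$ while keeping the $\Sigma_i$ holomorphic.

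As in [LLW], only walls of codimension two matter.

**Lemma 4.3.** *Suppose that the required homotopy exists through tame structures. Suppose also that no structure sufficiently close to this homotopy has an embedded holomorphic sphere $D$ with $D^2=-2$ and $a\cdot D\le0$. Then the path is liftable.*

*Proof.* Make the final path generic among those keeping its configurations holomorphic. By Corollary 2.3 it then lies in $\mathcal A_a$. Make the interior of the homotopy generic as well. By (F2), its curves of negative square are exceptional spheres, spheres of square $-2$ and tori of square $-1$. The tori have positive $a$-area by (1), and so do the spheres. Apply Theorem 2.1. ∎

**Proposition 4.4.** *Every such path is liftable.*

*Proof.* We use induction on $b_2$. If $b_2\ge3$, let $e$ be as in (F4).

*Case 1: $b_2\ge3$ and $\delta:=a\cdot e<f/2$.* Let $e_1,\dots,e_l$ be the other exceptional classes of area $\delta$. By (F4), the classes $e,e_1,\dots,e_l$ are disjoint embedded spheres for every $J_u$.

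Straighten along $e$ and blow it down. After trivializing the family of blow-downs, Lemma 2.4 gives a path $\bar J_u$ in $\mathcal A_{\bar a}$ on a surface $\bar X$, where $a=\bar a-\delta e$. We also get a path of points $p_u$. The class $F$ is still a shortest ruling, and $c_1\cdot\bar a>0$. The ends carry the image configurations, with $e$ omitted if it was a component.

By induction there is a square of structures in $\mathcal A_{\bar a}$ whose bottom is $\bar J_u$, whose two sides are constant, and whose top carries configurations $\bar\Sigma_u$.

The classes $e_i$ are disjoint embedded spheres throughout this square. This is (F4), unless $\bar X=\mathbb CP^2\#\overline{\mathbb CP^2}$. In that case Lemma 4.1 shows that an effective representative of $e_i$ has a component $e_i-jF$ with $j\ge0$, and $\delta<f$ forces $j=0$. By a small perturbation of the top, we may assume that those $e_i$ which are not components of $\bar\Sigma_u$ miss its nodes.

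We now extend the point $p$ over the square, keeping it off the $e_i$. On the top, it must lie on exactly those components whose original classes have intersection number one with $e$. By Lemma 4.2, this prescribes a unique node, a component with finitely many points removed, or the complement of the configuration. So a suitable path exists along the top. The complement of the $e_i$ in $\bar X$ is simply connected, so the resulting loop extends over the square.

Straighten at $p$ and blow up. This gives a homotopy of $J_u$ to a path carrying the required configurations. It lies in $\mathcal A_{a'}$, where $a'=\bar a-\varepsilon e$ and $0<\varepsilon<\delta$. The classes $e_i$ remain embedded spheres along the homotopy, and also for nearby structures.

Suppose a nearby structure has a sphere $D$ with $D^2=-2$ and $a\cdot D\le0$. Since $a'\cdot D>0$, we have $D\cdot e>0$, and $a''\cdot D=0$ for some $a''=\bar a-\delta''e$ with $\varepsilon<\delta''\le\delta$. Reflection in $D$ is induced by a diffeomorphism and fixes $K$ and $a''$. Hence
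$$E=e+(D\cdot e)D$$
is an exceptional class different from $e$. Using $E\cdot e\ge0$, we obtain
$$\delta''=a''\cdot E\ge a\cdot E\ge\delta.$$
So $E$ is one of the $e_i$. But $D\cdot E=-D\cdot e<0$, which contradicts positivity of intersections. Lemma 4.3 now applies.

In the remaining cases, either $b_2=2$ or $a\cdot e=f/2$. Then
$$a=\tfrac f2c_1+sF$$
for some real $s$. Moreover $s\ge0$ unless $X=\mathbb CP^2\#\overline{\mathbb CP^2}$.

*Case 2: $s=0$.* Every component $C$ is a sphere with $c_1\cdot C\ge1$. Mark $c_1\cdot C-1$ points on it at both ends, join the marked points by generic paths, and make $J_u$ generic for $0<u<1$.

Embedded spheres with these constraints are regular [HLS]. Two distinct ones cannot pass through the same $C^2+1$ points. Degenerations, and coincidences between different components, have real codimension at least two. The constrained spheres therefore form the required family.

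*Case 3: $s\ne0$.* By (F4), the classes $E_i$ and $F-E_i$, for $i\ge2$, are embedded spheres for all $u$. From each pair choose one class, taking it orthogonal to the component of degree one if there is such a component. Straighten along the chosen spheres and blow them down. By (F5) we obtain a family of smooth sphere bundles, and hence smooth maps $\pi_u:X\to S^2$ with holomorphic fibres.

The vertical components of $\Sigma_0,\Sigma_1$ are fibres or halves of singular fibres, so they can be joined. A component of degree one gives homologous sections at the two ends. Join these by smooth sections $S_u$. Generically they avoid the blown-down points.

Along $S_u$, the structure $J_u$ is block triangular with respect to the fibre and $TS_u$. Extend this splitting to a neighbourhood and scale the off-diagonal block to zero near $S_u$. This makes $S_u$ holomorphic and keeps the fibres holomorphic. At the ends it keeps $\Sigma_i$ holomorphic, so we include those two segments in the final path.

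Let $\nu$ be an area form of total area one on $S^2$, and let $\omega_u$ tame $J_u$ in the class $a$. For each structure in the homotopy, $\pi_u^*\nu$ is nonnegative on complex lines and positive on those transverse to the smooth fibres. So $\omega_u+N\pi_u^*\nu$ tames the whole homotopy for large $N$.

A sphere $D$ of square $-2$ has $c_1\cdot D=0$. There is no such class in $\mathbb CP^2\#\overline{\mathbb CP^2}$. In the other cases $s>0$, and $(a+NF)\cdot D>0$ implies $a\cdot D=sF\cdot D>0$. Lemma 4.3 applies again. ∎

### 4.3. Degree two.

Bisections are studied by other methods in [ST]. Here uniqueness up to symplectomorphism is enough.

**Proposition 4.5.** *Let $\Sigma\subset(X,\omega)$ and $\Sigma'\subset(X',\omega')$ be unions of disjoint symplectic surfaces in rational surfaces, with $\Sigma$ of degree two. Let $\theta$ be an isometry matching the symplectic classes, the canonical classes and the classes of the components. Then $\theta$ is induced by a symplectomorphism that matches the components.*

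*Proof.* By (F1) and $c_1\cdot a>0$, the nonzero classes with $\mathrm{Gr}\ne0$ are exactly those with $A^2\ge K\cdot A$ and $a\cdot A>0$. By (F2), the exceptional classes are the elements of this set which have square $-1$ and are not sums of several of its elements. So $\theta$ preserves exceptional classes, and $\theta F$ is a shortest ruling.

*Step 1: the singular fibres.* Choose a generic $\omega$-tame $J$ making $\Sigma$ holomorphic. Let $Z$ be the union of the vertical curves of negative square.

Effective representatives of $E_i$ and $F-E_i$, for $i\ge2$, are supported in $Z$. Every component of $Z$ meets one of these classes negatively, and so occurs in its representative. By the Hodge index theorem, $Z$ is therefore a finite disjoint union of reducible divisors in the class $F$.

By (F2), the components of $Z$ are the vertical components of $\Sigma$, together with the vertical exceptional classes that meet every component of $\Sigma$ nonnegatively. Thus $\theta$ matches them with the components of the corresponding set $Z'\subset X'$. By Lemma 4.2 and genericity, $Z\cup\Sigma$ has normal crossings.

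Deform $J'$ along $Z'$, away from the crossings, so that corresponding components become isomorphic pointed spheres. Straighten both structures to the same model. We obtain a biholomorphism $\psi$ between neighbourhoods of $Z$ and $Z'$ which matches $\Sigma$ with $\Sigma'$.

*Step 2: contraction.* Let $S$ be the non-vertical part of $\Sigma$. Since $K\cdot F=-2$, the exceptional spheres in a reducible divisor of class $F$ have total multiplicity at least two. Since $S\cdot F=2$, one of them meets $S$ at most once. Contracting it keeps $S$ embedded.

Repeat this on both sides. By (F5), we reach sphere bundles over $S^2$ with embedded bisections $S,S'$. The bundles have the same topological type, because their lattices are isometric. The map $\psi$ identifies neighbourhoods of finitely many fibres.

At any other tangency between $S$ and a fibre, $S$ has the form $z=w^2+O(|w|^3)$ in suitable bundle coordinates. Remove the error term by a $C^1$-small isotopy. By the Riemann–Hurwitz formula, $S'$ has the same number of such tangencies. So $\psi$ extends over neighbourhoods of these fibres as a fibre-preserving diffeomorphism matching $S$ with $S'$.

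*Step 3: extension.* Over the remaining planar surface $B$, we have two bundles of oriented spheres with unordered pairs of points, identified over $\partial B$. Their structure group reduces to $O(2)$.

Suppose first that $S$ is disconnected. The only obstruction to extending $\psi$ is an integer, namely the difference between the self-intersections of corresponding sections. It vanishes.

Suppose now that $S$ is connected. The two double covers of $B$ are connected and have the same boundary monodromies, so they are isomorphic. We can make the isomorphism agree with $\psi$ on $\partial B$ by changing the diffeomorphism of $B$. Indeed, a boundary twist exchanges the sheets over a branched disc. Pushing an unbranched disc around a branched one exchanges the sheets over the unbranched disc.

The remaining obstruction lies in $H^2(B,\partial B;\widetilde{\mathbb Z})=\mathbb Z/2$, with coefficients twisted by the cover. Through $\pi_1SO(2)\to\pi_1SO(3)$, it measures the difference between the types of the two sphere bundles. So it also vanishes.

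Blowing up again, we obtain a fibre-preserving diffeomorphism $\psi:X\to X'$ taking $\Sigma$ to $\Sigma'$. It induces $\theta$, because $F$, $S$ and the components of $Z$ span the rational homology.

*Step 4: the forms.* Both $\omega$ and $\psi^*\omega'$ are positive on the fibres and on $\Sigma$, and both tame $J$ near $Z$. Add a large multiple of the pullback of an area form on the base, interpolate linearly, and subtract that multiple again. This is a deformation from $\omega$ to $\psi^*\omega'$ that keeps $\Sigma$ symplectic.

Choose a generic path of structures tamed by this deformation and keeping $\Sigma$ holomorphic. By Corollary 2.3, we may replace the deformation by one in the constant class $a$. Moser's theorem and the extension of isotopies of symplectic submanifolds finish the proof. ∎

*Proof of Theorem 1.4.* For $\mathbb CP^2$ use (F5), and for degree two use Proposition 4.5.

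In degree at most one, choose a path of $\omega$-tame structures making $\Sigma$ and $\Sigma'$ holomorphic at its ends. Proposition 4.4 gives a square in $\mathcal A_a$. Choose taming forms in the class $a$ over this square, equal to $\omega$ on the bottom and sides. Moser's theorem, applied in the vertical direction, turns the configurations on the top into an $\omega$-symplectic isotopy from $\Sigma$ to $\Sigma'$. This extends to a Hamiltonian isotopy of $X$. ∎

## 5. The six-dimensional classification.

Let $M$ be as in Theorem 1.2. Its extremal components are points or spheres [Li2]. The nearby reduced spaces are $\mathbb CP^2$ or Hirzebruch surfaces, so all the reduced spaces are rational.

### 5.1. Constraints on the reduced spaces.

**Proposition 5.1.** *(a) For $0<t<T$ we have $c_1(X_t)\cdot a_t>0$.*

*(b) There are integers $d_c\ge0$, with $\sum_cd_c\le2$, such that $D_c^\pm\subset X_{c\pm\varepsilon}$ have degree at most $d_c$ for all small $\varepsilon$.*

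*Proof.* (a) Put
$$\kappa(t)=c_1\cdot a_t,\qquad v(t)=\sigma\cdot a_t=\tfrac12\tfrac{d}{dt}a_t^2.$$
The function $\kappa$ is continuous. By (4), $v$ drops at each critical value by the total area of the fixed surfaces there. Together with the Hodge index theorem, this shows that $(a_t^2)^{1/2}$ is concave. It vanishes at $0$ and $T$. So there are $t_+\le t_-$ such that $v>0$ on $(0,t_+)$, $v=0$ on $(t_+,t_-)$, and $v<0$ on $(t_-,T)$.

We claim that $\kappa-v$ is positive and increasing on $(0,t_+)$. Near an isolated minimum it equals $2t$. Near a minimal sphere it tends to the area of that sphere. At critical values it can only jump upwards. Elsewhere its derivative is
$$\sigma\cdot(c_1-\sigma)=2-2p(\sigma).$$
As long as $0<v<\kappa$, the second inequality in (1) rules out $p(\sigma)\ge1$. So the derivative is positive, and the claim follows.

Thus $\kappa>0$ on $(0,t_+]$. Reversing the circle gives $\kappa>0$ on $[t_-,T)$. In between, $\sigma\cdot a_t=\sigma^2=0$, so $\sigma=0$ and $\kappa$ is constant.

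(b) Put $f(t)=f(a_t)$. Blow up $X_c$ at its isolated fixed points and at three auxiliary points. For $t$ near $c$, the number $f(t)$ is the minimum of $a_t\cdot F$ over the rulings of this surface. Only finitely many rulings matter, since $a_c^2>0$. The same holds near regular values. So $f$ is continuous and piecewise linear with integer slopes, and it is concave on each interval of regular values.

Take $t<c$ inside the interval of linearity ending at $c$. Let $F$ be a shortest ruling of $X_t$. If $X_t=\mathbb CP^2$, take $F=L-E$ for an auxiliary class $E$. The linear function $a_{t'}\cdot F$ is at least $f(t')$, with equality at $t$. So equality holds up to $c$. By (4),
$$f'(c+)\le\sigma_{c+\varepsilon}\cdot F=f'(c-)-D_c^-\cdot F.$$
By part (a) and Lemma 4.1, $D_c^-\cdot F\ge0$. Hence $f$ is concave on all of $(0,T)$, and
$$d_c=f'(c-)-f'(c+)$$
bounds the degree of $D_c^-$. By symmetry it also bounds the degree of $D_c^+$.

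Near the minimum, a line or a fibre has area $t$, so $0<f(t)\le t$. Likewise $0<f(t)\le T-t$ near the maximum. Concavity now gives $|f'|\le1$, and therefore $\sum d_c\le2$. ∎

### 5.2. Proof of the main theorem.

*Proof of Theorem 1.2.* Clearly (a) implies (b).

*(b) implies (c).* Let $u$ generate $H^2(BS^1)$. After tensoring with $\mathbb Q$ and inverting $u$, the primitive idempotents $1_P$ correspond to the fixed components. This gives a bijection of fixed components.

The weight of a degree two class at $P$ is determined by its product with $1_P$ modulo nilpotents. So the bijection preserves the value of $H$ and the sum of the isotropy weights. The seven possible sums $-3,\dots,3$ distinguish the seven possible pairs of dimension and index.

The given isomorphism preserves equivariant integration. Indeed, integration is $\mathbb Z[u]$-linear and is determined by the ordinary integral in degree six, whose sign is fixed by $[\omega]^3$.

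The equivariant Euler classes of the bundles $N^\pm$ are not zero divisors over $\mathbb Z$. So the Kirwan map $\rho_t:H^2_{S^1}(M;\mathbb Z)\to H^2(X_t;\mathbb Z)$ is onto for regular $t$ [TW]. By localization [Kal], up to a universal sign,
$$\rho_t(\alpha)\cdot\rho_t(\beta)=u\int_M\alpha\beta\sum_{H(P)<t}1_P.$$
Thus $H^2(X_t;\mathbb Z)$ is the quotient of $H^2_{S^1}(M;\mathbb Z)$ by the radical of this pairing. We obtain isometries $\theta_t$ preserving $a_t$ and $K_t$.

The copy of $H^2(X_c)$ in $H^2(X_{c-\varepsilon})\oplus H^2(X_{c+\varepsilon})$ is the image of the classes having weight zero at every component on level $c$. So it is preserved too.

Finally, let $P$ be a surface or a point of index 4 at level $c$. The Thom class of its descending manifold in $M_{[c-\varepsilon,T]}$ extends to $M$. On $M_{[c-\varepsilon,T]}$ it is the only degree two class which has weight one at $P$ and vanishes on all the other fixed components. Its image under $\rho_{c-\varepsilon}$ is the class of the corresponding component of $D_c^-$. These classes are therefore preserved. The same argument applies to $D_c^+$.

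*(c) implies (a).* Call an isomorphism over an interval of levels **marked** if it induces the given isometries $\theta_t$.

We first construct a marked isomorphism over a small interval. Suppose that some $D_c^-$ has degree two and lies in a surface other than $\mathbb CP^2$. Propositions 5.1(a) and 4.5 give a symplectomorphism at a level $t_0$ just below $c$ which induces $\theta_{t_0}$ and matches $D_c^-$ with $D_c'^-$. It preserves the Euler class, since $\theta_t$ preserves $a_t$ for all $t$. Theorem 1.3(b) gives a marked isomorphism over a neighbourhood of $c$.

If there is no such level, we start at the minimum. Its area and normal degree are determined by $a_t$ for small $t$, so neighbourhoods of the two minima are isomorphic. Any such isomorphism is marked, because the classes $a_t$, for small $t$, span the real cohomology of the reduced space.

In either case, Proposition 5.1(b) shows that every divisor we still have to cross has degree at most one or is a conic in $\mathbb CP^2$.

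We now extend upwards. By Theorem 1.3(a) and Lemma 3.1, a marked isomorphism extends to a level $t_0$ as close as we like to the next critical value $c$. Let $\varphi$ be the induced map on $X_{t_0}$.

If $c<T$, then $\varphi(D_c^-)$ and $D_c'^-$ are homologous component by component. By Theorem 1.4 and (F5), they are Hamiltonian isotopic. Theorem 1.3(b) and Lemma 3.1 then extend the isomorphism across $c$, realizing the given bijection of fixed components. The extension is marked, because $H^2(X_{c+\varepsilon})$ is spanned by $H^2(X_c)$ and the new exceptional classes.

If $c=T$, neighbourhoods of the maxima have a marked isomorphism, exactly as for the minima. On $X_{t_0}$ it differs from $\varphi$ by a symplectomorphism acting trivially on homology. Since $b_2(X_{t_0})\le2$, the two maps are isotopic by (F5). Lemma 3.1 patches them together.

If we started at an interior level, the same argument for the reversed action extends the isomorphism downwards. This gives an isomorphism $M\to M'$. ∎
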